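\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\um}{\underline m}
\newcommand{\uF}{\underline F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Limit Theorem for a Spectral Test of Independence in High Dimensions}
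\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Pan, Gao, Yang and Guo (2012). That theorem describes the null and local alternative distributions of an independence test built from the characteristic function of the sample spectrum. No central limit theorem from random matrix theory is assumed. Starting from a deterministic matrix, we insert the observations one at a time and expand the resulting increments of a log-determinant to second order. This one expansion yields the Gaussian limit, its mean, its covariance and tightness. The data may be real or complex, the population covariance matrix need not be diagonal, and only four moments are required.
\end{abstract}

\section{Introduction}

In panels of stock prices, regional outputs or climate records, the number $p$ of series is often of the same order as their length $n$. The sample covariance matrix is then a poor estimator of its population counterpart, but its spectrum still carries information about dependence. Let $\bx_i=(X_{1i},\ldots,X_{ni})^T$ be the $i$-th series, and consider the problem of testing
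\[
\mathbf H_0:\ \bx_1,\ldots,\bx_p\ \text{are mutually independent}.
\]
\citet{PGYG} proposed to compare the characteristic function of the empirical spectral distribution with that of the Mar\v cenko--Pastur (M-P) law. Their Theorem 1 gives the limiting distribution of the resulting statistic under $\mathbf H_0$ and under local alternatives. Its proof adds a tightness argument to the central limit theorem (CLT) for linear spectral statistics of \citet{BS04} and \citet{PZ08}, and nearly all of the difficulty lies in that CLT.

The standard proof of the CLT has several stages. The entries are truncated and recentred. The trace of the resolvent is decomposed by conditional expectations, so that the covariance must be extracted from products of partially averaged resolvents. Tightness and the bias each need a further analysis. \citet{NY16} also treat fluctuation and bias separately, and the recent extensions of \citet{YZ26} and \citet{HP26} keep to the same general scheme. \citet{LP09} and \citet{Sh11} give other proofs, for an identity population covariance matrix and statistics centred at their expectations.

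Our approach is to exchange deterministic matrices for the rank-one terms of the sample covariance matrix, one at a time. Each exchange involves only the observations already inserted, so no resolvent is ever averaged. The log-determinant telescopes into a martingale, minus half of its quadratic variation, plus an explicit term. The mean and the covariance therefore come from the same calculation, which amounts to solving $q'=q^2$. Since $e^{itx}$ is entire, we can work on a large circle, where all resolvents are small. The data matrix is not truncated, and the smallest eigenvalue plays no role. From random matrix theory we use only the equation for the limiting spectral distribution and the boundedness of the largest eigenvalue.

The ingredients have a history. Adding rank-one terms successively goes back to \citet{MP67}. The closest earlier work is \citet{CM24}, who join a population resolvent to a sample resolvent by an approximate martingale of the kind used here, and obtain first order approximations for ridge regression. Expanding a log-determinant row by row is Girko's method; see \citet{BPZ15}. \citet{HL19} derive a CLT along characteristics in continuous time, and \citet{BCG22} exploit the characteristic polynomial outside the spectrum. What we add is the observation that, with a suitable constant step, the interpolation is accurate enough to give the whole second order theory. We have not found this argument in the literature.

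Section 2 states the results and explains the method, and Section 3 concludes. Complete proofs are in the Appendix.

\section{Theory and Methodology}

We work under the following assumptions.

\begin{assu}\label{as1}
The entries of the $n\times p$ matrix $\bW=(W_{ji})$ are i.i.d., with a law not depending on $n$, and $EW_{11}=0$, $E|W_{11}|^2=1$, $E|W_{11}|^4<\infty$. In the complex case, $EW_{11}^2=0$.
\end{assu}

\begin{assu}\label{as2}
As $n\to\infty$, $c_n=p/n\to c\in(0,\infty)$.
\end{assu}

\begin{assu}\label{as3}
The data matrix is $\bX=(\bx_1,\ldots,\bx_p)=\bW\bT_p^{1/2}$. Here $\bT_p$ is Hermitian and nonnegative definite, it is real in the real case, $\sup_p\|\bT_p\|<\infty$, and its empirical spectral distribution $H_n$ converges weakly to $H$.
\end{assu}

The matrix $\bT_p$ may be random and independent of $\bW$. The hypotheses on it are then understood to hold almost surely, with nonrandom limits. By conditioning, it is enough to treat nonrandom $\bT_p$. Put $\alpha=2$ in the real case and $\alpha=1$ in the complex case, and let
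\[
\kappa=E|W_{11}|^4-1-\alpha .
\]

Let $F^{\bA_n}$ be the empirical spectral distribution of $\bA_n=n^{-1}\bX^*\bX$. By \citet{S95}, it converges to a law $F^{c,H}$. The companion law $\uF^{c,H}=(1-c)I_{[0,\infty)}+cF^{c,H}$ has a Stieltjes transform $\um(z)=\int(x-z)^{-1}d\uF^{c,H}(x)$ that satisfies
\begin{equation}\label{mp}
z=-\frac1{\um}+c\int\frac{\tau}{1+\tau\um}\,dH(\tau).
\end{equation}
When $H$ is the point mass at $1$, $F^{c,H}$ is the M-P law $F^c$. For a distribution function $U$ on an interval $[T_1,T_2]$, $T_1<T_2$, the test statistic is
\[
M_n=\int_{T_1}^{T_2}|s_n(t)-s(t)|^2dU(t),\qquad
s_n(t)=\int e^{itx}dF^{\bA_n}(x),\quad s(t)=\int e^{itx}dF^{c_n}(x).
\]
With $G_n=p(F^{\bA_n}-F^{c_n,H_n})$, we have
\begin{equation}\label{split}
p\big(s_n(t)-s(t)\big)=\int e^{itx}dG_n(x)+d_n(t),\qquad
d_n(t)=p\int e^{itx}d\big(F^{c_n,H_n}-F^{c_n}\big)(x).
\end{equation}

Write $\um_j=\um(z_j)$. The fourth moment enters through the following two conditions, imposed for all sufficiently large $|z|$, $|z_1|$, $|z_2|$:
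\begin{align}
\frac1p\sum_{i=1}^p\big[\bT_p(\bI+\um_1\bT_p)^{-1}\big]_{ii}\big[\bT_p(\bI+\um_2\bT_p)^{-1}\big]_{ii}&\to h_1(z_1,z_2),\label{h1}\\
\frac1p\sum_{i=1}^p\big[\bT_p(\bI+\um(z)\bT_p)^{-1}\big]_{ii}\big[\bT_p(\bI+\um(z)\bT_p)^{-2}\big]_{ii}&\to h_2(z).\label{h2}
\end{align}
They can be omitted if $\kappa=0$. Define
\[
a(z_1,z_2)=c\int\frac{\tau^2\um_1\um_2}{(1+\tau\um_1)(1+\tau\um_2)}\,dH(\tau).
\]
The limits below are expressed through a Gaussian family $G(f)$, indexed by entire functions that are real on the real axis, with
\begin{align}
EG(f)={}&-\frac{\alpha-1}{2\pi i}\oint_\gamma f(z)\frac{c\int\um^3\tau^2(1+\tau\um)^{-3}dH(\tau)}{(1-a(z,z))^2}\,dz
-\frac{\kappa}{2\pi i}\oint_\gamma f(z)\frac{c\,\um^3h_2(z)}{1-a(z,z)}\,dz,\label{mean}\\
\operatorname{Cov}(G(f),G(g))={}&-\frac1{4\pi^2}\oint_{\gamma_1}\oint_{\gamma_2}f(z_1)g(z_2)
\Big\{\frac{\alpha\,\um_1'\um_2'}{(\um_1-\um_2)^2}
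+c\kappa\frac{\partial^2[\um_1\um_2h_1(z_1,z_2)]}{\partial z_1\partial z_2}\Big\}dz_2\,dz_1.\label{cov}
\end{align}
The contours are large, positively oriented circles, and $\gamma_1$, $\gamma_2$ are disjoint. Set $V(t)=G(\cos(t\,\cdot))$ and $Z(t)=G(\sin(t\,\cdot))$.

\begin{thm}\label{main}
Let Assumptions \ref{as1}--\ref{as3} hold, and let the diagonal entries of $\bT_p$ equal $1$.

1) Suppose that \eqref{h1} and \eqref{h2} hold, and that $d_n(t)$ has a finite limit $\delta_1(t)+i\delta_2(t)$ for each $t\in[T_1,T_2]$. Then
\[
p^2M_n\xrightarrow{D}R=\int_{T_1}^{T_2}\big(|V(t)+\delta_1(t)|^2+|Z(t)+\delta_2(t)|^2\big)\,dU(t).
\]
The circles in \eqref{mean} and \eqref{cov} may be replaced by any positively oriented contours enclosing the support of $F^{c,H}$, with $\gamma_1$ and $\gamma_2$ disjoint.

2) Under $\mathbf H_0$,
\[
p^2M_n\xrightarrow{D}R_0=\int_{T_1}^{T_2}\big(|\tilde V(t)|^2+|\tilde Z(t)|^2\big)\,dU(t),
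\]
where $(\tilde V,\tilde Z)$ is the process $(V,Z)$ for $H$ the point mass at $1$, $h_1=(1+\um_1)^{-1}(1+\um_2)^{-1}$ and $h_2=(1+\um)^{-3}$.
\end{thm}

\begin{rmk}
This is Theorem 1 of \citet{PGYG}, with the following points of reading.

(a) Their Assumption 1 also mentions an $n\times n$ matrix $\bT_n$ acting within each series. It must be taken to be the identity, as in their expression for $\bA_n$ under the alternative; the conclusion fails for $\bT_n=2\bI$. The entries have a common law, as their formulas presuppose, and the fourth moment is that of $W_{11}$.

(b) The averages in \eqref{h1} and \eqref{h2} are printed there with $n$ in place of $p$. The null values of $h_1$ and $h_2$ show that $p$ is meant.

(c) The first term of \eqref{mean} is printed there with a plus sign. The minus sign agrees with \citet{BS04}. It also agrees with the identity $E\tr\bA_n^2-p(1+c_n)=c_n$ for real Gaussian data with $\bT_p=\bI$.

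(d) The existence of $\delta_1$ and $\delta_2$ is implicit there. We assume only pointwise convergence, and prove that it is uniform.
\end{rmk}

The random term in \eqref{split} is handled by the next result, which we prove directly. It needs no condition on $d_n$ or on the diagonal entries of $\bT_p$.

\begin{thm}\label{clt}
Under Assumptions \ref{as1}--\ref{as3}, \eqref{h1} and \eqref{h2}, the process
\[
t\mapsto\Big(\int\cos(tx)\,dG_n(x),\ \int\sin(tx)\,dG_n(x)\Big)
\]
converges in distribution to $(V,Z)$ in $C([T_1,T_2],\mathbb R^2)$.
\end{thm}

The method is as follows. Write $n^{-1}\bW^*\bW=\sum_{k=1}^n\br_k\br_k^*$, where $\br_k^*$ is the $k$-th row of $n^{-1/2}\bW$. Let $\um_n$ be the Stieltjes transform of $\uF^{c_n,H_n}$, and let $b=-z\um_n(z)$. We pass from $b\bI$ to $n^{-1}\bW^*\bW$ in $n$ steps, replacing $(b/n)\bI$ by $\br_k\br_k^*$ at step $k$. Along this path we follow $\log\det(\bI-\bT_p\bY/z)$ as a function of the current matrix $\bY$. By \eqref{mp}, this value of $b$ makes the trace of the resolvent drop out of each increment to first order. What remains is a constant, a centred quadratic form in $\br_k$, and second order terms; see \eqref{step}.

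\section{Conclusions}

The null and local alternative distributions of $M_n$ follow from a telescoping sum, two moment estimates for quadratic forms and the martingale CLT. The large circle is what keeps the estimates elementary. It suffices for all entire test functions, and hence for the full statement of Theorem \ref{main}. It does not cover functions with singularities near the spectrum, such as $\log x$, which the results of \citet{BS04} and \citet{NY16} do reach.

\section{Appendix}

\noindent{\bf A.1 \ Some useful lemmas}
\medskip

The first three lemmas are classical and are quoted without proof. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\tr}$ for the spectral, Frobenius and trace norms, and $\bT=\bT_p$.

\begin{lem}[\citealp{YBK}; \citealp{BS10}, Theorem 5.8]\label{norm}
Under Assumptions \ref{as1} and \ref{as2}, $\|n^{-1}\bW^*\bW\|\to(1+\sqrt c)^2$ in probability. Consequently, $F^{c,H}$ is carried by $[0,K(1+\sqrt c)^2]$ whenever $H$ is carried by $[0,K]$.
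\end{lem}

\begin{lem}[\citealp{HH}, Corollary 3.1]\label{mclt}
Let $(\zeta_{nk})_{k\le n}$ be real, square integrable martingale differences. Suppose that $\sum_kE_{k-1}\zeta_{nk}^2$ converges in probability to a constant $\sigma^2$, and that $\sum_kE\zeta_{nk}^2I(|\zeta_{nk}|>\varepsilon)\to0$ for all $\varepsilon>0$. Then $\sum_k\zeta_{nk}\xrightarrow{D}N(0,\sigma^2)$.
\end{lem}

\begin{lem}[Burkholder's inequality, with Minkowski's; \citealp{HH}, Theorem 2.10]\label{burk}
Martingale differences satisfy $\|\sum_j\zeta_j\|_{L^4}^2\le C\sum_j\|\zeta_j\|_{L^4}^2$ with an absolute constant $C$.
\end{lem}

For a $p\times p$ matrix $\bB$, put
\[
\qf{\bB}_k=\br_k^*\bB\br_k-n^{-1}\tr\bB,\qquad\text{and let}\qquad \varphi(x)=\min(|x|^2,|x|^3).
\]

\begin{lem}\label{quad}
For nonrandom matrices $\bB$ and $\bB'$,
\begin{equation}\label{var}
n^2E\qf{\bB}_k\qf{\bB'}_k=\tr\bB\bB'+(\alpha-1)\tr\bB\bB'^T+\kappa\sum_iB_{ii}B'_{ii}.
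\end{equation}
In particular, $E|\qf{\bB}_k|^2\le Cn^{-2}\|\bB\|_F^2$. Moreover, $E\varphi(\qf{\bB}_k)=o(1/n)$ uniformly over matrices $\bB$ of bounded spectral norm.
\end{lem}

\begin{proof}
Let $w_i$ be the entries of $\sqrt n\,\br_k$ and let $y_i=|w_i|^2-1$. Then
\[
n\qf{\bB}_k=\sum_{i\ne j}B_{ij}\bar w_iw_j+\sum_iB_{ii}y_i .
\]
Multiplying two such expressions and pairing indices gives \eqref{var}. The choice $\bB'=\bB^*$ gives the second moment bound.

Fix $\varepsilon>0$ and split $y_i=y_i'+y_i''$ into centred functions of $w_i$, with $y_i'$ bounded and $E|y_i''|^2\le\varepsilon$. Put $\xi''=n^{-1}\sum_iB_{ii}y_i''$ and $\xi'=\qf{\bB}_k-\xi''$. Two applications of Lemma \ref{burk} give
\[
\Big\|\sum_jw_j\sum_{i<j}B_{ij}\bar w_i\Big\|_{L^4}^2\le C\sum_j\Big\|\sum_{i<j}B_{ij}\bar w_i\Big\|_{L^4}^2\le C\|\bB\|_F^2 .
\]
The terms with $i>j$ are treated in the same way, and one application bounds $\sum_iB_{ii}y_i'$. Since $\|\bB\|_F^2\le Cn$, we obtain $\|\xi'\|_{L^4}^2\le C_\varepsilon/n$ and $E|\xi''|^2\le C\varepsilon/n$. Finally, $\varphi(\xi'+\xi'')\le8|\xi'|^3+4|\xi''|^2$, so that $nE\varphi(\qf{\bB}_k)\le C_\varepsilon n^{-1/2}+C\varepsilon$.
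\end{proof}

Fix $K>(1+\sqrt c)^2$ such that $\|\bT\|\le K$ and $(1+\sqrt{c_n})^2\le K$ for all $n$. By Lemma \ref{norm}, the laws $\uF^{c,H}$, $\uF^{c_n,H_n}$ and $\uF^{c_n}$ are carried by $[0,K^2]$. For each of them, the function $b(z)=-z\um(z)=\int z(z-x)^{-1}d\uF(x)$ is $1+O(1/z)$, uniformly in $n$. Multiplying \eqref{mp} by $\um$ shows that
\begin{equation}\label{fix}
b=\Phi(b),\qquad \Phi(\beta)=1-c\int\frac{\beta\tau}{\beta\tau-z}\,dH(\tau),
\end{equation}
with the corresponding parameters in place of $(c,H)$. Choose a radius $\rho>2K^2$ so large that, for $|z|\ge\rho$, we have $|b-1|\le1/4$, and $|\Phi'|\le1/2$ on the disc $|\beta-1|\le1/4$. For two sets of parameters, with maps $\Phi$, $\Phi^\circ$ and solutions $b$, $b^\circ$, it follows that
\begin{equation}\label{stab}
|b-b^\circ|\le2\,|\Phi(b^\circ)-\Phi^\circ(b^\circ)| .
\end{equation}
In particular, $\um_n(z)\to\um(z)$. From now on $b=-z\um_n(z)$, and all logarithms are principal. Define
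\begin{equation}\label{P0}
\bP_0=b\bT(b\bT-z\bI)^{-1}=\um_n\bT(\bI+\um_n\bT)^{-1}.
\end{equation}
Then \eqref{fix} reads $n^{-1}\tr\bP_0=1-b$.

\begin{lem}\label{centre}
For $|z|\ge\rho$,
\[
p\int\log(1-x/z)\,dF^{c_n,H_n}(x)=\tr\log(\bI-b\bT/z)+n(b-1-\log b).
\]
\end{lem}

\begin{proof}
The left side equals $n\int\log(1-x/z)\,d\uF^{c_n,H_n}(x)$, whose derivative is $n(b-1)/z$. On the right, the partial derivative in $b$ is $b^{-1}[\tr\bP_0+n(b-1)]=0$, and the partial derivative in $z$ is $-z^{-1}\tr\bP_0=n(b-1)/z$. Both sides vanish at infinity.
\end{proof}

\noindent{\bf A.2 \ Proofs of main theorems}
\medskip

We first set up the interpolation. For matrices with $\|\bY\|\le K+2$, let
\[
\ell(\bY)=\tr\log(\bI-\bT\bY/z),\qquad \bQ(\bY)=(\bT\bY-z\bI)^{-1}\bT .
\]
Enlarge $\rho$ so that $\|b\bQ(\bY)\|\le1/(4K)$ for all such $\bY$ and all $|z|\ge\rho$. The factorization $\bI-\bT(\bY+\bB)/z=(\bI-\bT\bY/z)(\bI+\bQ(\bY)\bB)$ gives
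\begin{equation}\label{upd}
\ell(\bY+\bB)-\ell(\bY)=\tr\log(\bI+\bQ(\bY)\bB),\qquad
\bQ(\bY+\bB)=(\bI+\bQ(\bY)\bB)^{-1}\bQ(\bY),
\end{equation}
provided that also $\|\bY+\bB\|\le K+2$ and $\|\bB\|\le K$. The branches agree because both sides of the first identity are continuous in $z$ and vanish at infinity.

Let $\bS_k=\sum_{j\le k}\br_j\br_j^*$, $\Omega_k=\{\|\bS_k\|\le K\}$ and $\Omega=\Omega_n$. The events $\Omega_k$ decrease with $k$, and $P(\Omega)\to1$ by Lemma \ref{norm}. On $\Omega$ we have $\|\br_k\|^2\le K$ for every $k$. Put
\[
\bY_k=\bS_k+(1-k/n)b\bI,\qquad \bY_k^-=\bY_k-\br_k\br_k^*=\bY_{k-1}-(b/n)\bI .
\]
For $1\le k\le n$, define $\bP_k=\bP_k(z)$ to be $b\bQ(\bY_k^-)$ on $\Omega_{k-1}$ and zero elsewhere. This matrix is bounded and depends only on $\br_1,\ldots,\br_{k-1}$. Hence Lemma \ref{quad} applies to it, and to products of such matrices, under the conditional expectation $E_{k-1}$ given these vectors. Also $\bP_k(z)^*=\bP_k(\bar z)$, and $\bP_k^T=\bP_k$ in the real case. Finally, set
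\[
\Delta_k=\qf{\bP_k}_k,\qquad \theta_k=\frac1n\tr(\bP_k-\bP_0),\qquad \eta_k=\Delta_k+\theta_k,\qquad
q_k(z,z')=\frac1n\tr\bP_k(z)\bP_k(z').
\]
On $\Omega$, each of $|\Delta_k|$, $|\theta_k|$, $|\eta_k|$ is at most $1/2$. Since $n^{-1}\tr\bP_0=1-b$, on $\Omega$ we also have
\begin{equation}\label{denom}
b\big(1+\br_k^*\bQ(\bY_k^-)\br_k\big)=1+\eta_k .
\end{equation}

We write $\|\xi\|_s=(E|\xi|^sI_\Omega)^{1/s}$. Constants $C$ and the symbols $O$, $o$ are uniform in $k$ and in $|z|,|z'|\ge\rho$.

\begin{lem}\label{flow}
Let $a_n=n^{-1}\tr\bP_0(z)\bP_0(z')$. Then, for $1\le k\le n$,
\begin{gather}
\|\theta_k\|_2=o(n^{-1/2}),\label{e1}\\
\Big\|q_k(z,z')-\frac{a_n}{1-ka_n/n}\Big\|_1=O(n^{-1/2}),\label{e2}\\
\frac1n\sum_{i=1}^p\big\|(\bP_k-\bP_0)_{ii}\big\|_1=O(n^{-1/2}).\label{e3}
\end{gather}
\end{lem}

\begin{proof}
Pathwise statements in this proof are made on $\Omega$. We drop the index $k$ where no confusion can arise. By \eqref{upd} and \eqref{denom},
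\[
\tilde\bP:=b\bQ(\bY_k)=\bP-\frac{\bP\br\br^*\bP}{1+\eta},\qquad \bP_{k+1}=(\bI-\tilde\bP/n)^{-1}\tilde\bP .
\]
Thus $\bP_{k+1}=\tilde\bP+\tilde\bP^2/n+O(n^{-2})$ in spectral norm. As $\|\tilde\bP-\bP\|_{\tr}\le C$, we get
\begin{equation}\label{rec}
\bP_{k+1}-\bP_k=\frac{\bP^2}n-\frac{\bP\br\br^*\bP}{1+\eta}+O(1/n)\qquad\text{in trace norm}.
\end{equation}
Likewise $\bP_1=(\bI-\bP_0/n)^{-1}\bP_0$, so that $\|\bP_1-\bP_0\|=O(1/n)$.

\emph{Proof of \eqref{e1}.} Take the trace in \eqref{rec}. With $q=q_k(z,z)$ and $\hat\Delta=\qf{\bP^2}$,
\[
n(\theta_{k+1}-\theta_k)=\frac{q\eta-\hat\Delta}{1+\eta}+O(1/n)
=(q\Delta-\hat\Delta)+O\big(|\theta|+|\Delta|^2+|\hat\Delta|^2+1/n\big).
\]
The terms $q\Delta-\hat\Delta$ are martingale differences with variance $O(1/n)$, so their partial sums are bounded in $L^2$. On $\Omega$ we have $|\Delta|^4\le\varphi(\Delta)$ and $|\hat\Delta|^4\le\varphi(\hat\Delta)$. By Lemma \ref{quad}, $\|\Delta^2\|_2$ and $\|\hat\Delta^2\|_2$ are therefore $o(n^{-1/2})$. Summing over the steps yields
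\[
\|\theta_k\|_2\le o(n^{-1/2})+\frac Cn\sum_{j<k}\|\theta_j\|_2,
\]
and the discrete Gronwall inequality gives \eqref{e1}.

It follows that $\|\eta_k\|_2=O(n^{-1/2})$, so \eqref{rec} simplifies to
\begin{equation}\label{rec2}
\bP_{k+1}-\bP_k=\bD_k+\bN_k,\qquad \bD_k=\bP(\bI/n-\br\br^*)\bP,\qquad E\|\bN_k\|_{\tr}I_\Omega=O(n^{-1/2}).
\end{equation}

\emph{Proof of \eqref{e2}.} Let a prime denote evaluation at $z'$, and let $q_k=q_k(z,z')$. By \eqref{rec2},
\[
n(q_{k+1}-q_k)=\tr\bD\bP'+\tr\bP\bD'+\tr\bD\bD'+O(\|\bN\|_{\tr}+\|\bN'\|_{\tr}).
\]
Here $\tr\bD\bP'=-\qf{\bP\bP'\bP}$ and $\tr\bP\bD'=-\qf{\bP'\bP\bP'}$, while
\[
\tr\bD\bD'=(\br^*\bP\bP'\br)(\br^*\bP'\bP\br)+O(1/n)=\big(q_k+\qf{\bP\bP'}\big)\big(q_k+\qf{\bP'\bP}\big)+O(1/n).
\]
Every bracket is $O(n^{-1/2})$ in $L^2$. Hence
\[
\|q_{k+1}-q_k-q_k^2/n\|_1=O(n^{-3/2}).
\]
The numbers $u_k=a_n/(1-ka_n/n)$ satisfy the same recursion with error $O(n^{-2})$, and $q_1-u_1=O(1/n)$. Since $|q_k|,|a_n|\le1/16$, we have
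\[
\|q_{k+1}-u_{k+1}\|_1\le(1+1/n)\|q_k-u_k\|_1+O(n^{-3/2}),
\]
which gives \eqref{e2}.

\emph{Proof of \eqref{e3}.} Let $\be_i$ be the $i$-th coordinate vector. The entries $(\bD_j)_{ii}=-\qf{\bP_j\be_i\be_i^*\bP_j}_j$ are martingale differences. Their variance is $O(n^{-2})$, because the matrix in the bracket has bounded Frobenius norm. Thus $\|\sum_{j<k}(\bD_j)_{ii}\|_2=O(n^{-1/2})$. Also $\sum_i|(\bN_j)_{ii}|\le\|\bN_j\|_{\tr}$. Summing \eqref{rec2} over the steps proves \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $L_n(z)=\int\log(1-x/z)\,dG_n(x)$ on $\Omega$, and $L_n=0$ elsewhere. The matrices $\bA_n$ and $\bT\bS_n$ have the same eigenvalues, and on $\Omega$ these lie in $[0,K^2]$. By Lemma \ref{centre},
\[
L_n(z)=\ell(\bY_n)-\ell(\bY_0)-n(b-1-\log b)\qquad\text{on }\Omega .
\]

\emph{Step 1: the expansion.} Compare both $\bY_k$ and $\bY_{k-1}$ with $\bY_k^-$. By \eqref{upd} and \eqref{denom},
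\[
\ell(\bY_k)-\ell(\bY_{k-1})=\log(1+\eta_k)-\log b-\tr\log(\bI+\bP_k/n).
\]
Expand to second order and use $n^{-1}\tr\bP_k=1-b+\theta_k$. The terms linear in $\theta_k$ cancel, leaving
\begin{equation}\label{step}
\ell(\bY_k)-\ell(\bY_{k-1})=(b-1-\log b)+\Delta_k-\frac{\Delta_k^2}2+\frac{q_k(z,z)}{2n}
+O\big(|\Delta_k\theta_k|+|\theta_k|^2+\varphi(\Delta_k)+n^{-2}\big).
\end{equation}
By Lemma \ref{quad} and \eqref{e1}, the error term is $o(1/n)$ in $\|\cdot\|_1$. Summing over $k$ gives
\begin{equation}\label{key}
\Big\|L_n(z)-\sum_{k=1}^n\Delta_k+\frac12\sum_{k=1}^n\Delta_k^2-\frac1{2n}\sum_{k=1}^nq_k(z,z)\Big\|_1=o(1).
\end{equation}

\emph{Step 2: finite dimensional distributions.} We may assume that \eqref{h1} and \eqref{h2} hold for $|z|\ge\rho$. By \eqref{P0}, $a_n\to a=a(z,z')$. Hence \eqref{e2} gives, in probability,
\[
\frac1n\sum_kq_k(z,z')\to\int_0^1\frac{a\,ds}{1-sa}=-\log(1-a).
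\]
Together with \eqref{var}, \eqref{e3} and \eqref{h1}, this shows that, in probability,
\begin{equation}\label{gamma}
\sum_kE_{k-1}\Delta_k(z)\Delta_k(z')\to\Gamma(z,z'):=-\alpha\log\big(1-a(z,z')\big)+c\kappa\,\um(z)\um(z')h_1(z,z').
\end{equation}
Since $\overline{\Delta_k(z)}=\Delta_k(\bar z)$, \eqref{gamma} determines the conditional covariances of all real and imaginary parts. The Lindeberg condition holds because $\sum_kE\varphi(\Delta_k)\to0$. By Lemma \ref{mclt} and the Cram\'er--Wold device, the finite dimensional distributions of $\sum_k\Delta_k(z)$ converge to those of a centred Gaussian process with bilinear covariance $\Gamma$.

Next, $\sum_k(\Delta_k^2-E_{k-1}\Delta_k^2)\to0$ in probability. To see this, split $\Delta_k^2$ according to whether $|\Delta_k|\le1$. The first part contributes a martingale with variance at most $\sum_kE\varphi(\Delta_k)$. The second contributes at most $2\sum_kE\varphi(\Delta_k)$ in $L^1$.

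By \eqref{key}, the finite dimensional distributions of $L_n$ therefore converge to those of a Gaussian process $L$ with bilinear covariance $\Gamma$ and mean
\begin{equation}\label{mu}
\mu(z)=-\frac12\Gamma(z,z)-\frac12\log\big(1-a(z,z)\big)
=\frac{\alpha-1}2\log\big(1-a(z,z)\big)-\frac{c\kappa}2\um^2(z)h_1(z,z).
\end{equation}

\emph{Step 3: convergence of the process.} Since $E|\Delta_k|^2\le C/n$, \eqref{key} also gives $E|L_n(z)|\le C$ on $|z|=\rho$. The function $L_n$ is analytic in $|z|>K^2$ and vanishes at infinity. On the circle $\gamma=\{|z|=2\rho\}$, Cauchy's formula thus yields
\[
E\sup_\gamma\big(|L_n|+|L_n'|\big)\le C\oint_{|z|=\rho}E|L_n(z)|\,|dz|\le C .
\]
By the Arzel\`a--Ascoli theorem $(L_n)$ is tight in $C(\gamma)$, and so it converges in distribution to $L$. For entire $f$ we have, on $\Omega$,
\[
\int f\,dG_n=-\frac1{2\pi i}\oint_\gamma f'(z)L_n(z)\,dz .
\]
With $f(x)=\cos(tx)$ or $\sin(tx)$, the right side defines a bounded linear map from $C(\gamma)$ to $C[T_1,T_2]$. This proves the asserted convergence, with $G(f)=-(2\pi i)^{-1}\oint_\gamma f'L\,dz$.

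\emph{Step 4: the mean and the covariance.} By Vitali's theorem, $h_1$ is analytic and the limit \eqref{h1} may be differentiated. Integrating by parts,
\[
EG(f)=\frac1{2\pi i}\oint_\gamma f\mu'\,dz,\qquad
\operatorname{Cov}(G(f),G(g))=-\frac1{4\pi^2}\oint_{\gamma_1}\oint_{\gamma_2}f(z_1)g(z_2)\frac{\partial^2\Gamma}{\partial z_1\partial z_2}\,dz_2\,dz_1 .
\]
Subtracting the equations \eqref{mp} at $z_1$ and $z_2$ gives
\[
1-a(z_1,z_2)=\frac{(z_1-z_2)\,\um_1\um_2}{\um_1-\um_2},\qquad\text{and hence}\qquad \um'=\frac{\um^2}{1-a(z,z)} .
\]
The first identity implies
\[
-\frac{\partial^2\log(1-a)}{\partial z_1\partial z_2}=\frac{\um_1'\um_2'}{(\um_1-\um_2)^2}-\frac1{(z_1-z_2)^2}.
\]
The last term contributes zero when integrated over the inner contour, so we obtain \eqref{cov}. Moreover,
\[
\frac d{dz}a(z,z)=2c\,\um'\int\frac{\tau^2\um}{(1+\tau\um)^3}\,dH(\tau),\qquad
\frac d{dz}\big[\um^2h_1(z,z)\big]=2\um\,\um'h_2(z),
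\]
where the second formula uses $\frac{d}{du}\,u\bT(\bI+u\bT)^{-1}=\bT(\bI+u\bT)^{-2}$. Differentiating \eqref{mu} now gives \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For part 1), we first show that $d_n$ converges uniformly on $[T_1,T_2]$. Let $v_n=\tr(\bT-\bI)^2$, and let $b^\circ$ be the solution of \eqref{fix} for the M-P law $F^{c_n}$. Cauchy's formula gives
\begin{equation}\label{drift}
d_n(t)=\frac1{2\pi i}\oint_{|z|=\rho}e^{itz}\,n(b-b^\circ)\,\frac{dz}z,\qquad t\in\mathbb C .
\end{equation}
The law $H_n$ has mean $1$ and variance $v_n/p$. Applying Taylor's formula at $\tau=1$ in \eqref{stab}, we get $n|b-b^\circ|\le Cv_n$. Hence
\begin{equation}\label{dbound}
|d_n(t)|\le Cv_ne^{\rho|t|},\qquad t\in\mathbb C .
\end{equation}
Expanding \eqref{fix} at infinity gives $b=1+c_n/z+(c_n^2+c_n\int\tau^2dH_n)/z^2+O(z^{-3})$. Thus $n(b-b^\circ)=v_nz^{-2}+O(z^{-3})$ for fixed $n$, and \eqref{drift} shows that $d_n''(0)=-v_n$.

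Suppose that $v_n\to\infty$ along a subsequence. By \eqref{dbound} and Montel's theorem, a further subsequence of $d_n/v_n$ converges locally uniformly to an entire function. This function vanishes on $[T_1,T_2]$, because $d_n$ converges there. Yet its second derivative at $0$ is $-1$, a contradiction. So $v_n$ is bounded. By \eqref{dbound} the functions $d_n$ are then equicontinuous, and their convergence on $[T_1,T_2]$ is uniform.

By \eqref{split} and Theorem \ref{clt}, $p(s_n-s)$ converges in distribution to $(V+\delta_1)+i(Z+\delta_2)$ in the uniform norm. The functional $\xi\mapsto\int|\xi|^2dU$ is continuous in that norm. Therefore $p^2M_n\xrightarrow{D}R$.

It remains to justify the change of contours. As $v_n=\|\bT-\bI\|_F^2$ is bounded, $H$ is the point mass at $1$, and $h_1$, $h_2$ take their null values. Put $y=\um/(1+\um)$. Then
\[
a(z_1,z_2)=c\,\um_1\um_2h_1(z_1,z_2)=c\,y(z_1)y(z_2),
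\]
and \eqref{mp} becomes $z=1+c-cy-1/y$. This is a Joukowski map, so $y$ extends analytically to the complement of $[(1-\sqrt c)^2,(1+\sqrt c)^2]$, with $c|y|^2<1$. Hence $\mu$ and $\Gamma$ are analytic off this interval, and Cauchy's theorem allows any contours that enclose it.

For part 2), independence and the unit diagonal force $\bT=\bI$. Then $d_n=0$, and \eqref{h1} and \eqref{h2} hold with the stated limits, so part 1) applies.
\end{proof}

\end{document}
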